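\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[margin=1cm]{caption}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\UIHPQ}{\mathcal{H}_\infty}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\DS}{\mathsf{DS}}
\newcommand{\LT}{\mathsf{LT}}
\newcommand{\TB}{\mathsf{TB}}
\newcommand{\sQ}{\mathsf{Q}}

\title{\textsc{The Positive Construction of the UIHPQ\\ by Exchanging Two Roots}}
\author{Claude}
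\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Caraceni and Curien which encodes the uniform infinite half-planar quadrangulation (UIHPQ) by a treed bridge whose labels are distances to the root. We cut their infinite treed bridge at its last visits to level $h$ on either side of the origin and glue the two ends. The result encodes exactly a Boltzmann quadrangulation with two boundary roots at distance $h$. As $h\to\infty$, one sees the positive construction around the first root and the original construction of the UIHPQ, due to Curien and Miermont, around the second. Since the two roots are exchangeable, the two constructions have the same law.
\end{abstract}

\section{Introduction}

This paper is concerned with the \emph{uniform infinite half-planar quadrangulation} with a general boundary (UIHPQ), the local limit of large random quadrangulations near a point of a long boundary. It has two encodings by labelled trees, and our purpose is to derive their equivalence from a symmetry of finite maps. We first recall where the two encodings come from.

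\paragraph{Two encodings of infinite quadrangulations.}
Krikun's uniform infinite quadrangulation of the plane~\cite{Kri} can be built from a tree with positive labels, as shown by Chassaing and Durhuus~\cite{CD} and M\'enard~\cite{Men}, or from a tree with unconstrained labels, as shown by Curien, M\'enard and Miermont~\cite{CMM}. In the half-plane the unconstrained encoding came first. Curien and Miermont~\cite{CM} graft independent labelled trees on the down-steps of a two-sided simple random walk, and apply a Schaeffer-type mapping $\Phi$ to the resulting \emph{treed bridge} $\B^\pm_\infty$. They define the UIHPQ as $\UIHPQ=\Phi(\B^\pm_\infty)$ and show that it is the local limit of uniform quadrangulations with a boundary when first the area and then the perimeter tend to infinity.

\paragraph{The positive construction.}
Caraceni and Curien~\cite{CC} replace each half of the simple random walk by the Markov chain on $\{0,1,2,\ldots\}$ with transition probabilities
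\begin{equation}\label{eq:p}
\p(j,j-1)=\frac{j}{2(j+2)},\qquad \p(j,j+1)=\frac{j+4}{2(j+2)},
\end{equation}
and condition each tree to have positive labels. This gives a treed bridge $\B_\infty$ whose labels are the distances to the root vertex in $\Phi(\B_\infty)$. Their main theorem, restated below as Theorem~\ref{thm:main}, is that
\begin{equation}\label{eq:main}
\Phi(\B_\infty)=\UIHPQ\quad\text{in distribution.}
\end{equation}
In particular, the distances to the root along the two halves of the boundary of the UIHPQ are independent copies of the chain~\eqref{eq:p}.

\paragraph{The earlier proof.}
The only proof of~\eqref{eq:main} that we know of is that of~\cite[Section~3]{CC}. It approximates both sides by Boltzmann quadrangulations of fixed perimeter $2p$. On the unconstrained side, this requires removing a bias caused by the choice of a distinguished vertex. On the positive side, it requires the local limit of the chain~\eqref{eq:p} conditioned to be at $0$ at time $2p$, which is deduced from $p^{-5/2}$ asymptotics obtained by singularity analysis. Finally, since $\Phi$ is not continuous at positive infinite treed bridges, small labels far from the origin must be excluded uniformly in $p$. This is done in the manner of~\cite{Men}, by transferring to conditioned walks a theorem on the rate of escape of transient walks.

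\paragraph{Exchanging two roots.}
All of these steps disappear if one leaves the perimeter free and fixes instead the distance between two boundary points. Let $\B^h$ be the part of $\B_\infty$ between the leftmost and the rightmost visit of its bridge to level $h$, closed into a cycle (see Figure~\ref{fig:cut}). Let $\hB^h$ be the same finite treed bridge read from the gluing point. The proof is summarised by the diagram
\[
\Phi(\B_\infty)\ \xleftarrow[h\to\infty]{\text{a.s.}}\ \Phi(\B^h)\ \overset{(d)}{=}\ \Phi(\hB^h)\ \xrightarrow[h\to\infty]{(d)}\ \Phi(\B^\pm_\infty).
\]
The equality holds because $\B^h$ encodes a Boltzmann quadrangulation with two roots at distance $h$, which play symmetric roles. The left arrow needs no uniform estimate, because $\B^h$ is a piece of $\B_\infty$ itself. The right arrow holds because at height $h$ the drift of~\eqref{eq:p} and the conditioning of the trees both vanish as $h\to\infty$.

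We rely on three published results, all of which are also inputs of~\cite{CC}: the partition function~\eqref{eq:w} of positive labelled trees, the finite bijection of Proposition~\ref{prop:bij}, and the construction $\UIHPQ=\Phi(\B^\pm_\infty)$ of~\cite{CM}. The fixed-perimeter limits that serve as intermediate steps in~\cite{CC} are neither used nor reproved.

\paragraph{Related ideas.}
Quadrangulations with two boundary points at a prescribed distance were enumerated by Bouttier and Guitter~\cite{BG}, with the same bijection. The factorisation~\eqref{eq:wpp}, its use to cancel the normalisations of the trees, and the one-tree bound in Lemma~\ref{lem:finite} are taken from~\cite{CC}. Lemma~\ref{lem:local} is a form of locality statements found in~\cite{CC,CM,Men}; we include a proof. Viewing an infinite quadrangulation from a distant point is the subject of Dieuleveut's work~\cite{Die}. In the continuum, spines stopped at a last passage time are a familiar tool: see the comparison of two constructions of the Brownian plane by Curien and Le Gall~\cite{CLG}, and also~\cite{Mou}. The continuous analogue of~\eqref{eq:main} is proved by Le Gall~\cite{LG} through Brownian disks of fixed perimeter. What we have not seen elsewhere is the exact coupling of Proposition~\ref{prop:law} and its combination with the exchange of the two roots.

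\medskip
Section~\ref{sec:det} contains the definitions and the deterministic properties of $\Phi$. Section~\ref{sec:proof} introduces the random treed bridges and proves~\eqref{eq:main}.

\section{Treed bridges and the Schaeffer-type mapping}\label{sec:det}

In this section we recall the mapping $\Phi$, mostly in the notation of~\cite{CC}, and determine which part of a treed bridge encodes a given ball.

\subsection{Trees, quadrangulations and treed bridges}

A \emph{labelled tree} is a finite rooted plane tree with integer labels on its vertices, adjacent labels differing by at most $1$. We write $|\tau|$ for the number of edges of $\tau$. Let $\LT_j$ be the set of labelled trees with root label $j$ and, for $j\geq1$, let $\LT^+_j$ be the subset of those whose labels are all positive. The Catalan generating function gives $\sum_{\tau\in\LT_j}12^{-|\tau|}=2$, and by~\cite[Proposition~2.4]{CD} (see also~\cite{BDG03}),
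\begin{equation}\label{eq:w}
w_j:=\sum_{\tau\in\LT^+_j}12^{-|\tau|}=\frac{2j(j+3)}{(j+1)(j+2)}=2-\frac{4}{(j+1)(j+2)}.
\end{equation}
Thus $\rho_j(\tau)=12^{-|\tau|}/2$ and $\rho^+_j(\tau)=12^{-|\tau|}/w_j$ define probability measures on $\LT_j$ and $\LT_j^+$.

A \emph{quadrangulation with a boundary} is a planar map with an oriented root edge in which all faces have degree $4$, except possibly the \emph{outer face} to the right of the root edge. Let $\sQ_{n,p}$ be the set of those with $n$ inner faces (the \emph{area}) and an outer face of degree $2p$ (the \emph{perimeter}). For $r\geq1$, the \emph{ball} $[q]_r$ of a rooted map $q$ is the rooted submap induced by the vertices within distance $r$ of the root vertex, which is the tail of the root edge. The law of a random locally finite rooted map is determined by the laws of its balls, and local convergence in distribution means convergence of these laws.

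A \emph{treed bridge} $B=(x;T)$ is indexed either by $\Z/2p\Z$, in which case it is finite of \emph{length} $2p$, or by $\Z$. It consists of
\begin{itemize}
\item a \emph{bridge} of integers $(x_i)$ with $x_0=0$ and $|x_{i+1}-x_i|=1$ for all $i$;
\item a tree $T(i)\in\LT_{x_i}$ for each $i$ in the set $\DS(x)=\{i: x_{i+1}=x_i-1\}$ of \emph{down-steps}.
\end{itemize}
Its \emph{size} is $\sum_i|T(i)|$. It is \emph{positive} if $x_i\geq0$ for all $i$ and all labels in its trees are positive. Two classes of infinite treed bridges will occur: $\TB^{-\infty}$ consists of those with $\inf_{i\geq0}x_i=\inf_{i\leq0}x_i=-\infty$, and $\TB^+_\infty$ of the positive ones in which every label occurs finitely many times, on the bridge and in the trees.

\subsection{The mapping $\Phi$}\label{sec:phi}

Let $B$ be finite or belong to one of these two classes. Draw its bridge as a counterclockwise cycle, or as a line oriented from left to right, and graft $T(i)$ at position $i$, inside the cycle or above the line. The tree $T(i)$ then has $2|T(i)|+1$ corners, the first and the last of which are at its root. By a \emph{corner} we always mean one of these, and we write $l(c)$ for the label of the vertex of the corner $c$.

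Following the contour of the successive trees puts the corners in an order, which is cyclic if $B$ is finite and linear if $B\in\TB^{-\infty}$. If $B\in\TB^+_\infty$ we make it cyclic: a search which finds nothing to the right of its starting point resumes from $-\infty$. In the two cyclic cases we add a vertex $\delta$, whose label $l(\delta)$ is one less than the smallest label of a corner. If $B$ is positive then $l(\delta)=0$, because $-1$ is a down-step and $x_{-1}=1$.

The rooted map $\Phi(B)$ has as vertices those of the trees, together with $\delta$ if it is present. It is given by the following rules.
\begin{itemize}
\item \emph{Edges.} Each corner $c$ sends an arc to its \emph{successor} $s(c)$, the first corner after $c$ with label $l(c)-1$. If there is no such corner, the arc goes to $\delta$.
\item \emph{Embedding.} The arcs do not cross. Explicitly, sweeping a corner in the direction of the contour, one meets the incoming arcs, from the most recent source to the least recent, and then the outgoing arc. Around $\delta$ the arcs are in the cyclic order of their sources.
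\item \emph{Root.} If $i$ is a down-step, let $e_i$ be the arc sent by the last corner of $T(i)$. Otherwise, let $e_i$ be the reversal of the arc sent by the first corner with label $x_{i+1}$ after position~$i$. In both cases $e_i$ goes from a vertex labelled $x_i$ to a vertex labelled $x_{i+1}$. The root edge is $e_0$.
\end{itemize}

We use the following case of the Bouttier--Di Francesco--Guitter bijection~\cite{BDG04}; see~\cite{BG} and~\cite[Section~2]{CM}.

\begin{proposition}[The finite bijection]\label{prop:bij}
The mapping $B\mapsto(\Phi(B),\delta)$ is a bijection from treed bridges of length $2p$ and size $n$ to elements of $\sQ_{n,p}$ with a distinguished vertex. The oriented edges $e_0,\ldots,e_{2p-1}$ form the contour of the outer face, in this order.
\end{proposition}

Labels change by $1$ along each edge, and iterated successors lead to $\delta$ whenever it is present. A vertex $v$ is therefore at distance $l(v)-l(\delta)$ from $\delta$. Since the root vertex has label $0$, it follows that
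\begin{equation}\label{eq:dist}
\text{if $B$ is positive, then the root vertex is $\delta$ and labels are distances to it.}
\end{equation}
Conversely, if $B$ is finite and $\delta$ is the root vertex, then all tree labels are positive, and $x\geq0$ because the minimum of $x$ is reached by a down-step. So \emph{$\Phi$ is a bijection from positive treed bridges of length $2p$ and size $n$ onto $\sQ_{n,p}$}.

For a finite treed bridge $B$, let $\theta_mB$ be obtained by moving the origin to position $m$ and subtracting $x_m$ from all labels. The rules above involve only the cyclic order and differences of labels, so
\begin{equation}\label{eq:reroot}
\Phi(\theta_mB)\text{ is the map $\Phi(B)$ rerooted at $e_m$.}
\end{equation}

\subsection{Locality of $\Phi$}

We shall compare infinite treed bridges with finite ones in two ways. First, if $B$ is infinite and $a<0<b$ satisfy $x_a=x_b$, let $B[a,b]$ be the treed bridge of length $b-a$ obtained by keeping $x_i$ and $T(i)$ for $a\leq i<b$ and reading indices modulo $b-a$. Second, if $B$ is infinite or has length at least $2k$, its \emph{window} $W_k(B)$ consists of the labels $x_{-k},\ldots,x_k$ and the trees $T(i)$ with $-k\leq i<k$. We call a window \emph{$r$-deep} if it has down-steps $a,b$ with $-k\leq a<0<b<k$ and $x_a,x_b<-r$.

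\begin{lemma}\label{lem:local}
Let $r\geq1$. We have $[\Phi(B')]_r=[\Phi(B)]_r$ in each of the following cases:
\begin{enumerate}
\item[(i)] $B\in\TB^+_\infty$, $B'=B[a,b]$, and the discarded trees have no label less than or equal to $r$;
\item[(ii)] $B\in\TB^{-\infty}$, $B'$ is finite of length at least $2k$, and $W_k(B')=W_k(B)$ is $r$-deep.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By~\eqref{eq:dist}, the edges of either ball are the arcs sent by the corners with label at most~$r$. These corners are the same in $B$ and $B'$, and they come in the same cyclic order starting from position $0$. For these arcs, the three rules of Section~\ref{sec:phi} involve no other corner.

(ii) The following description applies to both $B$ and $B'$. From one corner to the next the label drops by at most $1$. This is clear within a tree, and between two consecutive trees the bridge goes down exactly once. Hence all corners in the interval from $c$ to $s(c)$, which we call the \emph{span} of the arc, have label at least $l(s(c))$.

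Let $a,b$ be as in the definition of an $r$-deep window, and let $I$ be the interval formed by the corners of the trees $T(i)$ with $a<i<b$. The two corners adjacent to $I$ have labels $x_a,x_b<-r$. Every vertex of the ball has label at least $-r$. So $\delta$ is not in the ball, and an arc of the ball with one end in $I$ has its whole span in $I$.

The root edge is sent by a corner of $I$. This is clear if $0$ is a down-step. Otherwise, the first corner after position $0$ has label at least $1$, and the labels of the corners must take the value $1$ before they reach $x_b$. The ball is connected and all corners of a vertex belong to the same tree, so every arc of the ball has its span in $I$. The ball is thus determined by the arcs with span in $I$, their embedding and the root edge, all of which are the same for $B$ and~$B'$.
\end{proof}

\section{The positive construction}\label{sec:proof}

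We now define the two random treed bridges and state the theorem. After two elementary facts about the chain~\eqref{eq:p}, we compute the law of $\B^h$ and then look at it from its second root.

\subsection{The two infinite treed bridges}

\begin{definition}
In $\B^\pm_\infty=(X^\pm;T^\pm)$, the processes $(X^\pm_i)_{i\geq0}$ and $(X^\pm_{-i})_{i\geq0}$ are independent simple symmetric random walks started at $0$. Given $X^\pm$, the trees are independent and $T^\pm(i)$ has law $\rho_{X^\pm_i}$.

In $\B_\infty=(X;T)$, the processes $(X_i)_{i\geq0}$ and $(X_{-i})_{i\geq0}$, called the \emph{right} and \emph{left walks}, are independent Markov chains started at $0$ with transition probabilities~\eqref{eq:p}. Given $X$, the trees are independent and $T(i)$ has law $\rho^+_{X_i}$.
\end{definition}

Almost surely $\B^\pm_\infty\in\TB^{-\infty}$, and the UIHPQ is $\UIHPQ=\Phi(\B^\pm_\infty)$; see~\cite{CM}, or~\cite[Section~2.2]{BMR} for an account with the present conventions.

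\begin{theorem}[Caraceni and Curien~\cite{CC}]\label{thm:main}
Almost surely $\B_\infty\in\TB^+_\infty$, and the rooted maps $\Phi(\B_\infty)$ and $\UIHPQ$ have the same law.
\end{theorem}

\subsection{The Green function and small labels}

\begin{lemma}\label{lem:green}
For $j\geq0$ set $G(j)=\frac23(j+2)$. Started at $j$, the chain~\eqref{eq:p} never returns to $j$ with probability $1/G(j)$. Started at $0$, it visits $j$ almost surely, and the expected number of visits is $G(j)$.
\end{lemma}

\begin{proof}
The function $u(j)=1/\big((j+1)(j+2)(j+3)\big)$ tends to $0$ at infinity. It is harmonic at every $j\geq1$, since
\[
\p(j,j+1)\frac{u(j+1)}{u(j)}+\p(j,j-1)\frac{u(j-1)}{u(j)}=\frac{j+1}{2(j+2)}+\frac{j+3}{2(j+2)}=1.
\]
By the gambler's ruin formula, the chain started at $j+1$ hits $j$ with probability $u(j+1)/u(j)=(j+1)/(j+4)$. Started below $j$ it hits $j$ almost surely, as it cannot stay in a finite set forever. The probability of no return to $j$ is therefore $\p(j,j+1)\cdot\frac{3}{j+4}=1/G(j)$, and the number of visits to $j$ from $0$ is geometric with mean $G(j)$.
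\end{proof}

\begin{lemma}\label{lem:finite}
Almost surely $\B_\infty\in\TB^+_\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:green}, each label occurs finitely often on the bridge. Fix $r\geq1$ and let $j>r$. Subtracting $r$ from all labels shows that a tree of law $\rho_j^+$ has all its labels greater than $r$ with probability $w_{j-r}/w_j$. By~\eqref{eq:w} this is $1-O(j^{-3})$ as $j\to\infty$. The expected number of trees of $\B_\infty$ containing a label less than or equal to $r$ is thus at most
\[
\sum_{j\leq r}2G(j)+\sum_{j>r}2G(j)\Big(1-\frac{w_{j-r}}{w_j}\Big)<\infty.
\]
Since each tree is finite, the lemma follows.
\end{proof}

\subsection{Boltzmann quadrangulations with two roots}

Fix $h\geq1$, and let $L_h$ and $L'_h$ be the times of the last visits to $h$ of the right and left walks. They are almost surely finite and at least $h$. Set
\[
\B^h=\B_\infty[-L'_h,L_h]\qquad\text{and}\qquad\hB^h=\theta_{L_h}\B^h.
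\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
\draw[->] (-13.5,0)--(11,0);
\draw[dashed] (-13.5,3)--(11,3) node[right] {$h$};
\draw[gray] (-13,5)--(-12,4)--(-11,5)--(-9,3);
\draw[gray] (7,3)--(10,6);
\draw[very thick] (-9,3)--(-8,4)--(-6,2)--(-5,3)--(-2,0)--(-1,1)--(0,0)--(2,2)--(3,1)--(6,4)--(7,3);
\foreach \x/\y in {-8/4,-7/3,-5/3,-4/2,-3/1,-1/1,2/2,6/4}
  {\filldraw[fill=gray!25] (\x,\y)--++(-0.25,0.9)--++(0.5,0)--cycle;
   \fill (\x,\y) circle (0.13);}
\draw[dotted] (-9,3)--(-9,0) node[below] {$-L'_h$};
\draw[dotted] (7,3)--(7,0) node[below] {$L_h$};
\node[below] at (0,0) {$0$};
\fill[red] (-9,3) circle (0.22);
\fill[red] (7,3) circle (0.22);
\end{tikzpicture}
\caption{\label{fig:cut}\small The thick part of the bridge, with the trees on its down-steps, becomes $\B^h$ when the two red points are identified. The gluing point is the origin of $\hB^h$.}
\end{figure}

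The chain~\eqref{eq:p} is related to the trees by the identity
\begin{equation}\label{eq:wpp}
\p(j-1,j)\,\p(j,j-1)=\frac{j+3}{2(j+1)}\cdot\frac{j}{2(j+2)}=\frac{w_j}{8},\qquad j\geq1.
\end{equation}

\begin{proposition}\label{prop:law}
There is a constant $\kappa_h$, depending only on $h$, such that for every positive treed bridge $B=(x;\tau)$ of length $2p$ and size $n$, and every $m\in\{1,\ldots,2p-1\}$ with $x_m=h$,
\[
\P(\B^h=B,\ L_h=m)=\kappa_h\,8^{-p}\,12^{-n}.
\]
\end{proposition}

\begin{proof}
The event says that the right walk begins with $x_0,x_1,\ldots,x_m$, that the left walk begins with $x_{2p},x_{2p-1},\ldots,x_m$, that neither returns to $h$ afterwards, and that the trees which are kept are those of $B$. By the Markov property and Lemma~\ref{lem:green}, its probability is
\begin{equation}\label{eq:three}
\frac1{G(h)^2}\ \prod_{i=0}^{m-1}\p(x_i,x_{i+1})\ \prod_{i=m}^{2p-1}\p(x_{i+1},x_i)\ \prod_{i\in\DS(x)}\frac{12^{-|\tau(i)|}}{w_{x_i}}.
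\end{equation}
Let $d_j$ be the number of down-steps of $x$ with label $j$, so that $\sum_{j\geq1}d_j=p$. The last product in~\eqref{eq:three} is $12^{-n}\prod_jw_j^{-d_j}$.

The closed path $x$ makes $2d_j$ steps between the levels $j-1$ and $j$. These steps are shared between two paths from $0$ to $h$. Each of the two makes one more of them upwards than downwards if $j\leq h$, and equally many if $j>h$. Together they therefore make $d_j+\mathbf 1_{j\leq h}$ steps from $j-1$ to $j$ and $d_j-\mathbf 1_{j\leq h}$ steps from $j$ to $j-1$. By~\eqref{eq:wpp}, the first two products in~\eqref{eq:three} multiply to
\[
\prod_{j=1}^h\frac{\p(j-1,j)}{\p(j,j-1)}\ \prod_{j\geq1}\Big(\frac{w_j}8\Big)^{d_j}.
\]
The factors $w_j$ cancel, leaving $8^{-p}12^{-n}$ times a function of $h$.
\end{proof}

\begin{corollary}[Exchange of the roots]\label{cor:swap}
The rooted maps $\Phi(\B^h)$ and $\Phi(\hB^h)$ have the same law.
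\end{corollary}

\begin{proof}
Let $\mathsf D_h$ be the set of finite quadrangulations with a boundary carrying an ordered pair $(e,e')$ of oriented edges from the contour of the outer face, whose tails are at graph distance~$h$. By Proposition~\ref{prop:bij} and~\eqref{eq:dist}, the mapping $(B,m)\mapsto(\Phi(B),e_0,e_m)$ is a bijection from the pairs considered in Proposition~\ref{prop:law} onto $\mathsf D_h$. Hence $(\Phi(\B^h),e_0,e_{L_h})$ is a random element of $\mathsf D_h$, and the probability of each of its values depends only on the area and the perimeter. Exchanging $e$ and $e'$ is an involution of $\mathsf D_h$ which preserves both, so it preserves this law. Thus $\Phi(\B^h)$ has the same law whether it is rooted at $e_0$ or at $e_{L_h}$, and we conclude by~\eqref{eq:reroot}.
\end{proof}

\subsection{The view from the second root and proof of Theorem~\ref{thm:main}}

\begin{proposition}\label{prop:far}
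For every $k\geq1$, the law of $W_k(\hB^h)$ converges in total variation to the law of $W_k(\B^\pm_\infty)$ as $h\to\infty$.
\end{proposition}

\begin{proof}
Let $h\geq k$ and let $z_0,\ldots,z_k$ be a nearest-neighbour path ending at $z_k=h$. Summing over the value $t$ of $L_h-k$ and using Lemma~\ref{lem:green}, we get
\begin{align*}
\P\big((X_{L_h-k},\ldots,X_{L_h})=(z_0,\ldots,z_k)\big)
&=\sum_{t\geq0}\P(X_t=z_0)\Big(\prod_{i=0}^{k-1}\p(z_i,z_{i+1})\Big)\frac1{G(h)}\\
&=\frac{z_0+2}{h+2}\ \prod_{i=0}^{k-1}\p(z_i,z_{i+1}).
\end{align*}
If the increments of the path are fixed and $h\to\infty$, this tends to $2^{-k}$. The same holds for the left walk.

Now fix a possible window $\omega$, with labels $y_{-k},\ldots,y_k$ and trees $\tau_i$ at its down-steps. The bridge of $\hB^h$ agrees with $y$ on $\{-k,\ldots,k\}$ exactly when the right walk stopped at $L_h$ ends with $h+y_{-k},\ldots,h+y_0$ and the left walk stopped at $L'_h$ ends with $h+y_k,\ldots,h+y_0$. By independence, the probability of this event tends to $4^{-k}$.

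This event and the times $L_h,L_h'$ depend only on $X$. Take $h$ so large that all labels of the $\tau_i$ exceed $-h$. Conditionally on the event, the trees of $W_k(\hB^h)$ are then the $\tau_i$ with probability $\prod_i12^{-|\tau_i|}/w_{h+y_i}$. Since $w_j\to2$ as $j\to\infty$,
\[
\P\big(W_k(\hB^h)=\omega\big)\ \xrightarrow[h\to\infty]{}\ 4^{-k}\prod_i\frac{12^{-|\tau_i|}}2=\P\big(W_k(\B^\pm_\infty)=\omega\big).
\]
There are countably many windows and the limits sum to $1$, so Scheff\'e's lemma gives convergence in total variation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Lemma~\ref{lem:finite}. Fix $r\geq1$. Almost surely, only finitely many trees of $\B_\infty$ contain a label less than or equal to $r$. Since $L_h,L'_h\geq h$, all of them are kept in $\B^h$ when $h$ is large. By Lemma~\ref{lem:local}(i),
\begin{equation}\label{eq:near}
[\Phi(\B^h)]_r=[\Phi(\B_\infty)]_r\quad\text{for all large $h$, almost surely.}
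\end{equation}

Next fix $k\geq1$. By Proposition~\ref{prop:far}, we can couple $\hB^h$ with $\B^\pm_\infty$ so that their windows $W_k$ agree with probability tending to $1$ as $h\to\infty$. Writing $\mathrm{d_{TV}}$ for the total variation distance between laws, Lemma~\ref{lem:local}(ii) gives
\[
\limsup_{h\to\infty}\ \mathrm{d_{TV}}\big([\Phi(\hB^h)]_r,\,[\Phi(\B^\pm_\infty)]_r\big)\leq\P\big(W_k(\B^\pm_\infty)\text{ is not $r$-deep}\big).
\]
The right-hand side tends to $0$ as $k\to\infty$, because both halves of $X^\pm$ are almost surely unbounded below. Hence
\begin{equation}\label{eq:far}
[\Phi(\hB^h)]_r\ \xrightarrow[h\to\infty]{(d)}\ [\UIHPQ]_r.
\end{equation}

By Corollary~\ref{cor:swap}, the left-hand sides of~\eqref{eq:near} and~\eqref{eq:far} have the same law for each $h$. Therefore $[\Phi(\B_\infty)]_r$ and $[\UIHPQ]_r$ have the same law. As $r$ is arbitrary, the theorem is proved.
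\end{proof}

\begin{remark}
The proof also shows that the UIHPQ is the local limit, as $h\to\infty$, of the quadrangulation drawn from $\mathsf D_h$ with probability proportional to $8^{-p}12^{-n}$, and~\eqref{eq:near} realises this limit almost surely. The total weight of $\mathsf D_h$ can be read off from the proof of Proposition~\ref{prop:law}: the product over $j\leq h$ telescopes and gives $1/\kappa_h=16/\big(3(h+1)(h+3)\big)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BMR} E.~Baur, G.~Miermont and L.~Richier, \emph{Geodesic rays in the uniform infinite half-planar quadrangulation return to the boundary}, ALEA Lat. Am. J. Probab. Math. Stat. 13 (2016). arXiv:1605.04572.

\bibitem{BDG03} J.~Bouttier, P.~Di Francesco and E.~Guitter, \emph{Geodesic distance in planar graphs}, Nuclear Phys. B 663 (2003).

\bibitem{BDG04} J.~Bouttier, P.~Di Francesco and E.~Guitter, \emph{Planar maps as labeled mobiles}, Electron. J. Combin. 11 (2004), R69.

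\bibitem{BG} J.~Bouttier and E.~Guitter, \emph{Distance statistics in quadrangulations with a boundary, or with a self-avoiding loop}, J. Phys. A 42 (2009). arXiv:0906.4892.

\bibitem{CC} A.~Caraceni and N.~Curien, \emph{Geometry of the uniform infinite half-planar quadrangulation}, Random Structures Algorithms 52 (2018). arXiv:1508.00133.

\bibitem{CD} P.~Chassaing and B.~Durhuus, \emph{Local limit of labeled trees and expected volume growth in a random quadrangulation}, Ann. Probab. 34 (2006).

\bibitem{CLG} N.~Curien and J.-F.~Le Gall, \emph{The hull process of the Brownian plane}, Probab. Theory Related Fields 166 (2016). arXiv:1409.4026.

\bibitem{CMM} N.~Curien, L.~M\'enard and G.~Miermont, \emph{A view from infinity of the uniform infinite planar quadrangulation}, ALEA Lat. Am. J. Probab. Math. Stat. 10 (2013). arXiv:1201.1052.

\bibitem{CM} N.~Curien and G.~Miermont, \emph{Uniform infinite planar quadrangulations with a boundary}, Random Structures Algorithms 47 (2015). arXiv:1202.5452.

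\bibitem{Die} D.~Dieuleveut, \emph{The UIPQ seen from a point at infinity along its geodesic ray}, Electron. J. Probab. 21 (2016). arXiv:1511.06886.

\bibitem{Kri} M.~Krikun, \emph{Local structure of random quadrangulations}. arXiv:math/0512304.

\bibitem{LG} J.-F.~Le Gall, \emph{The Brownian disk viewed from a boundary point}, Ann. Inst. Henri Poincar\'e Probab. Stat. 58 (2022). arXiv:2006.11050.

\bibitem{Men} L.~M\'enard, \emph{The two uniform infinite quadrangulations of the plane have the same law}, Ann. Inst. Henri Poincar\'e Probab. Stat. 46 (2010). arXiv:0812.0965.

\bibitem{Mou} M.~Mourichoux, \emph{The bigeodesic Brownian plane}. arXiv:2410.00426.

\end{thebibliography}

\end{document}
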